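\documentclass[twocolumn,10pt,pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb,braket}

\begin{document}

\title{Exact passive quantum gates in microwave quantum links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A photon that leaves one node of a quantum link, scatters off a dispersively coupled qubit and is reabsorbed implements a controlled-phase gate without any control on the remote node. The coherent error of this gate falls as the fourth power of the photon bandwidth, and stops improving once the photon is too long for the link. We show that one auxiliary qubit in the active node removes this error. The gate becomes exact in a finite time and with bounded controls, for any conditional phase and link length, including multimode links with arbitrary dispersion. For a dispersionless link with propagation time $t_p$ and matched resonators of linewidth $\kappa\geq30/t_p$, we give polynomial wavepackets that implement an exact controlled-Z gate in a time $4t_p+60/\kappa$. We prove that $4t_p+O(1/\kappa)$ suffices at every length, and that $4t_p$ is never enough.
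\end{abstract}
\maketitle

\section{Introduction}

The space and cooling power of a single cryostat limit the size of superconducting quantum processors, which motivates joining several of them through microwave quantum links~\cite{Magnard2020}. Pe\~nas \emph{et al.}~\cite{Penas2022} proposed two deterministic gates for such links. The first surrounds a local gate with two quantum state transfers~\cite{Cirac1997}. The second is \emph{passive}: one node emits a photon, lets it acquire a qubit-dependent phase at the other node~\cite{Duan2004}, and reabsorbs it. They found that distortion of the wavepacket limits both gates.

For state transfer this limit has since been lifted. Predistorted pulses correct the leading effect of dispersion~\cite{Penas2023}, and photon echoes assist the transfer in short links~\cite{Jiang2026}. Most recently, Deng \emph{et al.}~\cite{Deng2026} obtained exact transfer in a finite time, and showed that it takes more than three propagation times $t_p$. These protocols drive both nodes in synchrony. Other remote gates rely on the standing modes of a cable~\cite{Zhang2025,Xu2026} or on time-bin photons~\cite{McIntyre2025}.

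The passive gate was recently demonstrated over $30$~m~\cite{Kulikov2026}, but to our knowledge its intrinsic error has not been removed. For resonators of linewidth $\kappa$ and a photon of bandwidth $\tilde\kappa=\kappa/\eta$, the estimate of Ref.~\cite{Penas2022} for the probability of failed reabsorption is
\begin{equation}\label{eq:old}
\frac{\kappa^4}{45\eta^4}\left(\frac{t_pD}{v_g^2}+(-1)^x\frac{2}{\kappa^2}\right)^2 .
\end{equation}
Here $v_g$ and $D$ are the slope and curvature of the dispersion relation, and $x$ is the state of the remote qubit. Predistortion cannot cancel the second term, because its sign depends on $x$. Nor can $\eta$ grow freely, because emission and absorption eventually overlap. The experiment identifies a further error, an $x$-dependent delay for conditional phases other than $\pi$~\cite{Kulikov2026}.

In this work we remove all these errors by adding one qubit to the active node, leaving the remote node unchanged. The gate becomes exact for any conditional phase, with bounded controls and in a finite time. This holds for a delay line and for the dispersive multimode link of Ref.~\cite{Penas2022}. For the matched delay line we also determine the shortest duration of an exact controlled-Z (CZ) gate, which is $4t_p$ up to a term of order $1/\kappa$. All results are analytical.

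Our method builds on three known ideas. The first is to prescribe the field and solve for the couplings~\cite{Cirac1997,Penas2022}; our inversion is a matrix version of the one in Ref.~\cite{Deng2026}. The second is to generate trajectories from the derivatives of a single function~\cite{Fliess1995}. The third comes from quantum query algorithms, where one follows the Gram matrix of the states conditioned on an unknown input~\cite{Lee2011,Yolcu2022}. In particular, Belovs and Yolcu~\cite{Belovs2023} move this matrix along a straight line, and obtain exact conversions by passing through matrices of full rank. Our contribution is to realize such paths with bounded couplings, through fixed resonators and a retarded link, with explicit pulses and time bounds.

Section~\ref{sec:setup} presents the models. Section~\ref{sec:control} gives the lower bound on the duration and the inversion method, and Sec.~\ref{sec:gate} constructs the gates. Section~\ref{sec:appl} evaluates them for typical links, and Sec.~\ref{sec:concl} lists open questions. The proofs are in the appendices.

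\section{Setup}\label{sec:setup}

A non-chiral link connects two resonators, R1 and R2. The remote qubit Q2 shifts the frequency of R2 by $\pm\chi$, with $\chi>0$ fixed. The data qubit Q1 and an auxiliary qubit QA couple to R1 through complex controls $\mathbf g=(g_1,g_A)^T$. In the rotating frame of the qubits ($\hbar=1$),
\begin{equation}\label{eq:H}
H=H_{\rm ph}+\chi\sigma_2^za_2^\dagger a_2+\sum_{j=1,A}\left[g_j(t)\sigma_j^+a_1+{\rm H.c.}\right].
\end{equation}
In the \emph{multimode model}, $H_{\rm ph}$ is any number-conserving quadratic Hamiltonian that connects R1 to R2 through finitely many modes. This covers the waveguide simulated in Ref.~\cite{Penas2022}, with its dispersion, non-uniform couplings and Lamb shifts, and it covers Purcell filters.

Initially QA and all photonic modes are empty. If Q1 is in $\ket0$, nothing evolves. If it is in $\ket1$, each state $x\in\{0,1\}$ of Q2 defines a single-excitation branch $\Psi_x=(\mathbf q_x,\psi_x)$. The vector $\mathbf q_x\in\mathbb C^2$ contains the amplitudes of Q1 and QA. The photonic state $\psi_x$ includes the resonator amplitudes $c_{j,x}=\langle R_j|\psi_x\rangle$. They obey
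\begin{align}
i\dot{\mathbf q}_x&=\mathbf g\,c_{1,x},\qquad u_x=\mathbf g^\dagger\mathbf q_x,\label{eq:q}\\
i\dot\psi_x&=\mathsf H_x\psi_x+u_x\ket{R_1},\label{eq:psi}
\end{align}
where $\mathsf H_x=H_{\rm ph}+s_x\chi\ket{R_2}\!\bra{R_2}$ and $s_x=(-1)^{x+1}$.

The \emph{delay-line model} describes a dispersionless link with infinitely many modes. It replaces Eq.~\eqref{eq:psi} with input-output equations that keep every echo. Omitting the index $x$,
\begin{align}
\dot c_1&=-iu-\tfrac{\kappa_1}{2}c_1-\sqrt{\kappa_1}\,h,\notag\\
\dot c_2&=-\left(is\chi+\tfrac{\kappa_2}{2}\right)c_2-\sqrt{\kappa_2}\,b^{\rm in},\notag\\
f&=h+\sqrt{\kappa_1}\,c_1,\qquad b^{\rm out}=b^{\rm in}+\sqrt{\kappa_2}\,c_2,\notag\\
b^{\rm in}(t)&=e^{i\theta}f(t-t_p),\quad h(t)=e^{i\theta}b^{\rm out}(t-t_p).\label{eq:io}
\end{align}
The fields $f$ and $h$ leave and reach the first node, and $\theta$ is the propagation phase. The photonic norm is
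\begin{multline}\label{eq:norm}
\|\psi\|^2=|c_1|^2+|c_2|^2\\+\int_0^{t_p}\!dt'\left[|b^{\rm in}(t+t')|^2+|b^{\rm out}(t-t')|^2\right].
\end{multline}
We call the link \emph{matched} when $\kappa_1=\kappa_2=2\chi\equiv\kappa$, the operating point of Ref.~\cite{Penas2022}.

A protocol runs over $[-T,T]$. It is an \emph{exact} gate with phase $\varphi\in(0,2\pi)$ if
\begin{equation}\label{eq:target}
\psi_x(T)=0,\qquad \mathbf q_x(T)=e^{i\varphi x}\mathbf n,
\end{equation}
for a known unit vector $\mathbf n$. A local gate between Q1 and QA then maps $\mathbf n$ to $(1,0)^T$. This empties QA and leaves ${\rm diag}(1,1,1,e^{i\varphi})$ on Q1 and Q2. As in Ref.~\cite{Penas2022}, we do not count the duration of local gates, and $F$ is the gate fidelity for the worst input state.

\section{Control design}\label{sec:control}

\subsection{Limits of a single reflection}

The controls act in the same way on both branches. The overlap $S=\langle\Psi_0|\Psi_1\rangle$ therefore changes only through the dispersive coupling,
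\begin{equation}\label{eq:S}
\dot S=-2i\chi\,c_{2,0}^*c_{2,1},
\end{equation}
and an exact gate must take it from $1$ to $e^{i\varphi}$.

If the same photon is sent in both branches, the final overlap is an average of the conditional phase factor over the spectrum. This factor depends on frequency, so $|S|<1$ for every pulse shape. An exact gate must therefore send a field that depends on $x$, which the first node can do only after one round trip. As a result, every exact gate in the delay line satisfies (cf. App.~\ref{app:bound})
\begin{equation}\label{eq:lower}
2T>4t_p,
\end{equation}
whatever the couplings and the number of auxiliary qubits in Eq.~\eqref{eq:H}.

\subsection{Pulse shaping with two qubits}

We call $(\psi_x,u_x)$ a \emph{driven solution} if it solves the linear equations~\eqref{eq:psi} or~\eqref{eq:io}, with $u_x$ treated as a free source. Suppose that we pick one for each branch. We need to know whether a single control $\mathbf g(t)$ produces both.

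Define the rows $\mathbf c=(c_{1,0},c_{1,1})$ and $\mathbf u=(u_0,u_1)$, and the matrix $Q=(\mathbf q_0,\mathbf q_1)$. By Eq.~\eqref{eq:q}, the Gram matrix $M=Q^\dagger Q$ of the qubit amplitudes obeys
\begin{equation}\label{eq:M}
\dot M=i(\mathbf c^\dagger\mathbf u-\mathbf u^\dagger\mathbf c),
\end{equation}
so it can be computed before the control is known. \emph{Whenever this $M(t)$ is positive definite, both driven solutions are produced by}
\begin{equation}\label{eq:g}
\mathbf g=QM^{-1}\mathbf u^\dagger,\qquad \dot Q=-iQM^{-1}\mathbf u^\dagger\mathbf c,
\end{equation}
\emph{and} $|\mathbf g|^2=\mathbf uM^{-1}\mathbf u^\dagger$ (cf. App.~\ref{app:pulse}). Finding the control thus takes one linear $2\times2$ differential equation. The auxiliary qubit is what allows $M$ to have rank two.

For the CZ gate it is convenient to write every amplitude as $X_x=X_++is_xX_-$. The equations of the first node do not depend on $x$, so Eqs.~\eqref{eq:M} and~\eqref{eq:g} also hold for the components $\pm$. In this basis the gate takes $M$ from ${\rm diag}(1,0)$ to ${\rm diag}(0,1)$. For the delay line, Eq.~\eqref{eq:M} integrates to
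\begin{equation}\label{eq:Mflux}
M(t)={\rm diag}(1,0)+\int_{-\infty}^t\!\left(\mathbf h^\dagger\mathbf h-\mathbf f^\dagger\mathbf f\right)-\mathbf c^\dagger\mathbf c,
\end{equation}
with $\mathbf f=(f_+,f_-)$ and $\mathbf h=(h_+,h_-)$.

\section{Controlled-phase gate}\label{sec:gate}

\subsection{Short photon limit}\label{ss:short}

Consider a matched delay line with $\kappa t_p\geq30$, and measure time in units of $2/\kappa$. The protocol sends the excitation in two passes:
\begin{align}
f_x(t)={}&e^{-2i\theta}\left[y+\dot y+\tfrac12\ddot y\right]_{t+2t_p}+\left[z+\tfrac{is_x}{2}\ddot z\right]_t,\notag\\
h_x(t)={}&\left[\tfrac12\ddot y+is_xy\right]_t\notag\\
&+is_xe^{2i\theta}\left[z-\dot z+\tfrac12\ddot z\right]_{t-2t_p}.\label{eq:twopass}
\end{align}
The subscripts give the time argument, and $z(t)=y(-t)$. With $\tau=1-|t|/15$ and $p=\tau(1-\tau)$, the envelope is
\begin{equation}\label{eq:y}
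y(t)=\begin{cases}\frac{B}{15}\,p^3(2+6\tau+9\tau^2),&-15\le t\le0,\\[2pt] 3B\,p^5,&0\le t\le15,\end{cases}
\end{equation}
and zero elsewhere. The constant $B\approx37.28$ is fixed by $\int y^2dt=1/2$.

The first node acts in three separate windows. Around $t=-2t_p$ it emits about half of the excitation. Around $t=0$ it receives the phase-shifted photon $is_xy$ together with its distortion $\ddot y/2$. Meanwhile it emits the other half, with an $x$-dependent predistortion $is_x\ddot z/2$. This second pulse returns with the same shape in both branches, and is absorbed completely around $t=2t_p$.

We prove in App.~\ref{app:short} that bounded controls, whose magnitude does not depend on the length of the link, produce these fields. \emph{The result is an exact CZ gate of duration}
\begin{equation}\label{eq:time}
2T=4t_p+60/\kappa .
\end{equation}

\subsection{Long photon limit}\label{ss:long}

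The second protocol lets emission and absorption overlap. It applies to every link and every phase. We prescribe the same normalized envelope $\xi(t)$ for the remote resonator in both branches,
\begin{equation}\label{eq:alpha}
c_{2,x}=\alpha_x\xi,\qquad \alpha_x=\sqrt{\frac{\sin(\varphi/2)}{\chi}}\;e^{is_x(\varphi-2\pi)/4}.
\end{equation}
Equation~\eqref{eq:S} then gives
\begin{equation}\label{eq:chord}
S=1-Y+e^{i\varphi}Y,\qquad Y(t)=\int_{-\infty}^t|\xi|^2 .
\end{equation}
The overlap moves along a chord of the unit circle and ends exactly at $e^{i\varphi}$, whatever the dispersion. The matrix $M$ stays positive if the photonic population is small enough (cf. App.~\ref{app:long}), namely if
\begin{equation}\label{eq:crit}
\|\psi_x\|^2\le\lambda\sin^2(\varphi/2)\,Y(1-Y)\quad\text{with }\lambda<1 .
\end{equation}

We meet this condition with the usual pulse $\xi_0=\frac12\sqrt{\tilde\kappa}\,{\rm sech}(\tilde\kappa t/2)$. In the multimode model we take
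\begin{align}
\psi_x&=\alpha_x\,{\rm adj}(i\partial_t-\mathsf H_x)\ket{R_1}\xi_0/\mathcal N,\notag\\
u_x&=\alpha_x\det(i\partial_t-\mathsf H_x)\,\xi_0/\mathcal N,\label{eq:adj}
\end{align}
where adj is the adjugate matrix and $\mathcal N$ normalizes $\xi$. Equations~\eqref{eq:alpha} and~\eqref{eq:crit} then hold for all $\tilde\kappa$ below a positive threshold.

In the delay line we take $\xi=\xi_0$, and it suffices that
\begin{align}
\tilde\kappa K&<\chi\sin(\varphi/2),\label{eq:K}\\
K&=1+\frac{(\kappa_2+\tilde\kappa)^2+4\chi^2}{\kappa_2}\notag\\
&\qquad\times\left[\frac{\sinh\tilde\kappa t_p}{2\tilde\kappa}+\frac{\cosh^2(\tilde\kappa t_p/2)}{\kappa_1}\right].\notag
\end{align}
No relation between $\chi$, $\kappa_2$ and $\varphi$ is required. For a matched link and $\varphi=\pi$ we can use broader photons, since Eq.~\eqref{eq:K} may be replaced by
\begin{equation}\label{eq:Lambda}
\Lambda\equiv\nu+\nu^2+\frac{1+(\sqrt2+\nu)^2}{\eta}<1,\qquad \nu=\frac{e^{\tilde\kappa t_p}}{2\eta}.
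\end{equation}

In all three cases the controls are bounded and the gate has no distortion error. Only the truncation of the pulse to $[-T,T]$ remains, which gives $1-F=O(e^{-\tilde\kappa T})$. For the delay line,
\begin{equation}\label{eq:trunc}
1-F\le32\,e^{-\tilde\kappa(T-t_p)} .
\end{equation}
An error $\epsilon$ thus costs a time of order $\ln(1/\epsilon)$ at fixed bandwidth. By contrast, Eq.~\eqref{eq:old} requires both the pulse and the link to grow as $\epsilon^{-1/4}$.

\subsection{Finite protocol duration}

The truncation error can also be removed. In the middle of the protocol $M$ has full rank, and the first node can steer the two branches independently. We use this in App.~\ref{app:finite} to prove that, \emph{in both models and for every $\varphi$, bounded controls implement an exact gate for all sufficiently large $T$.}

For matched delay lines with $\kappa t_p\le30$ and $\varphi=\pi$, the required time is at most a universal multiple of $1/\kappa$. Together with Eqs.~\eqref{eq:lower} and~\eqref{eq:time}, this shows that exact CZ gates exist at every length with
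\begin{equation}\label{eq:sharp}
2T\le4t_p+C/\kappa,
\end{equation}
and that the coefficient $4$ cannot be lowered. The constant $C$ is independent of $t_p$, $\kappa$ and $\theta$. A term of order $1/\kappa$ is also necessary, because $|\dot S|\le2\chi$ implies $2T\geq2/\kappa$.

\section{Applications}\label{sec:appl}

\subsection{Quantum links}

Table~\ref{tab} evaluates our formulas for typical parameters. The gain is largest for short links. At $1$~m even the broadest photon, $\eta=1$, is at the crossover to the long photon limit of Ref.~\cite{Penas2022}, and the leading-order estimate~\eqref{eq:old} is about $9\times10^{-2}$. Our protocol reaches $10^{-4}$ in $212$~ns.

For long links, we may compare with a gate made of two consecutive exact state transfers. In the delay line of Ref.~\cite{Deng2026} these take more than $6t_p$ and need controls at both nodes. The two-pass gate is faster throughout its range $\kappa t_p\geq30$, and leaves the remote node passive.

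\begin{table}[b]
\caption{\label{tab}CZ gate in a matched delay line with $\kappa=2\pi\times100$~MHz and $v_g=2\times10^8$~m/s. The entries follow from Eqs.~\eqref{eq:time}, \eqref{eq:Lambda} and~\eqref{eq:trunc}, and exclude decoherence.}
\begin{ruledtabular}
\begin{tabular}{llll}
Length & Protocol & $2T$ (ns) & $1-F$\\ \hline
1 m & $\eta=5$, $\Lambda\approx0.94$ & 212 & $\le10^{-4}$\\
1 m & $\eta=5$, $\Lambda\approx0.94$ & 286 & $\le10^{-6}$\\
5 m & $\eta=9$, $\Lambda\approx0.86$ & 414 & $\le10^{-4}$\\
10 m & two passes & 296 & 0\\
30 m & two passes & 696 & 0
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Loss and decoherence}

To first order, the loss in the link is proportional to the mean number of round trips, $n_x=\int|f_x|^2dt$. Every exact CZ gate in the delay line has $n_0n_1\geq1$ (cf. App.~\ref{app:bound}). The two-pass gate has $n_x<1.09$, and the matched long photon gate has $n_x=1+1/(6\eta^2)$. Removing the distortion therefore adds little loss.

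Our protocols do not reduce loss or qubit decay. With $T_1=100\ \mu$s, decay during a $212$~ns gate contributes about $2\times10^{-3}$, and the Purcell decay of Q2 must still be filtered~\cite{Penas2022}. The improvement matters when these errors are below Eq.~\eqref{eq:old}. This is not yet so in the $30$~m experiment, where photon loss dominates~\cite{Kulikov2026}.

\section{Conclusions and outlook}\label{sec:concl}

The coherent error of the passive gate comes from sending the same photon for both states of the remote qubit. With one auxiliary qubit, the active node can store the returning field and use it to condition what it emits next. The gate then becomes exact, and in a matched delay line its duration is within $O(1/\kappa)$ of the causal limit $4t_p$.

Several questions remain open. We have not evaluated the constant $C$ for $\kappa t_p<30$. For dispersive links the gate is exact, but our bandwidth threshold and duration are not uniform in the number of modes. We have also assumed that the link is perfectly calibrated. Finally, we do not know whether the same times can be reached without the auxiliary qubit.

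\appendix

\section{Minimal duration}\label{app:bound}

In an exact gate R2 starts and ends empty. Integrating $d(c_{2,0}^*c_{2,1})/dt$ with Eqs.~\eqref{eq:io} and~\eqref{eq:S}, we find
\begin{equation}\label{eq:Sflux}
e^{i\varphi}-1=\int d\omega\,\hat f_0^*\hat f_1\,(r_0^*r_1-1).
\end{equation}
Here $\hat f_x$ is the unitary Fourier transform of $f_x$, and
\begin{equation}
r_x(\omega)=\frac{\omega-s_x\chi-i\kappa_2/2}{\omega-s_x\chi+i\kappa_2/2}.
\end{equation}
For $\varphi=\pi$, the Cauchy-Schwarz inequality gives $n_0n_1\geq1$.

The condition $\psi_x(T)=0$ means that $c_2(T)=0$, and that $f$ and $b^{\rm out}$ vanish on $[T-t_p,T]$. On this interval $\dot c_2=(\kappa_2/2-is\chi)c_2$, so $c_2$ and $b^{\rm in}$ vanish too. Hence $f_x=0$ during the last $2t_p$ of the protocol. During the first $2t_p$ we have $h_x=0$, so both branches emit the same field, with norm at most one.

If $2T\le4t_p$, these two intervals cover the protocol. Then $f_0=f_1=f$ with $n=\int|f|^2\le1$, and Eq.~\eqref{eq:Sflux} becomes
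\begin{equation}
e^{i\varphi}=(1-n)+\int d\omega\,|\hat f|^2r_0^*r_1 .
\end{equation}
The right side is an average of numbers of modulus one. Equality requires $r_0^*r_1=e^{i\varphi}$ almost everywhere on the set where $\hat f\neq0$. But $r_0^*r_1$ is a nonconstant rational function. Thus $f=0$ and $e^{i\varphi}=1$, a contradiction.

\section{Pulse shaping}\label{app:pulse}

Let $M>0$ solve Eq.~\eqref{eq:M} on an open interval. Let $Q$ solve the linear equation in~\eqref{eq:g}, with $Q^\dagger Q=M$ at one instant. Then $X=Q^\dagger Q$ satisfies
\begin{equation}
\dot X=i\,\mathbf c^\dagger\mathbf uM^{-1}X-iXM^{-1}\mathbf u^\dagger\mathbf c .
\end{equation}
So does $M$, and uniqueness gives $X=M$ throughout. It follows that $\mathbf g^\dagger Q=\mathbf u$ and $i\dot Q=\mathbf g\mathbf c$, which is Eq.~\eqref{eq:q}, and that $|\mathbf g|^2=\mathbf uM^{-1}\mathbf u^\dagger$. If only one component is populated, the same proof applies with $Q$ a column and $M$ a number.

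If $\mathbf g$ is bounded and $\mathbf c$ is integrable, $Q$ has limits at the ends of the interval, even where $M$ becomes singular. Moreover, $(Q,\mathbf g)$ may be replaced by $(VQ,V\mathbf g)$ for any constant unitary $V$. Matrices with the same Gram matrix differ by such a unitary. We can therefore match any initial $Q$ that has the correct $M$.

We also need a second expression for $M$. For any two driven solutions, in either model, $N_{xx'}=\langle\psi_x|\psi_{x'}\rangle$ obeys
\begin{multline}
\dot N_{xx'}=i(s_x-s_{x'})\chi\,c_{2,x}^*c_{2,x'}\\+i(u_x^*c_{1,x'}-c_{1,x}^*u_{x'}).
\end{multline}
Hence, if $S$ solves Eq.~\eqref{eq:S}, then Eq.~\eqref{eq:M} is solved by
\begin{equation}\label{eq:GN}
M=\begin{pmatrix}1&S\\S^*&1\end{pmatrix}-N .
\end{equation}

\section{Two-pass protocol}\label{app:short}

In the units of Sec.~\ref{ss:short} we have $\kappa=2$ and $\chi=1$, so that $b^{\rm in/out}=-(\partial_t\pm1+is)c_2/\sqrt2$. Up to delays and constant phases, the two pulses in Eq.~\eqref{eq:twopass} follow from $c_2=-(\partial_t+1-is)y/\sqrt2$ and $c_2=-is(\partial_t-1-is)z/\sqrt2$. They are therefore driven solutions. At the first node, define
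\begin{equation}
w_\pm=h_\pm-f_\pm,\qquad v_\pm=h_\pm+f_\pm-\dot w_\pm .
\end{equation}
Then $c_{1,\pm}=-w_\pm/\sqrt2$ and $u_\pm=iv_\pm/\sqrt2$. These are bounded because $\ddot y$ is Lipschitz. The three windows have length $30\le2t_p$, so they do not overlap, and we set $\mathbf g=0$ between them.

\subsection{Central window}

Here $\mathbf h=(\ddot y/2,y)$ and $\mathbf f=(z,\ddot z/2)$. The first pulse has squared norm $\int(y^2+\ddot y^2/4)$. The window therefore starts with $M={\rm diag}(P_0,0)$, where $P_0=\frac12-\frac14\int\ddot y^2$. Equation~\eqref{eq:Mflux} gives
\begin{align}
M_{--}(t)&=\int_{-15}^t(y^2-f_-^2)-\tfrac12w_-^2=\int_{-15}^tw_-v_-,\notag\\
M_{+-}(t)&=\tfrac12\int_{-15}^t(y\ddot y-z\ddot z)-\tfrac12w_+w_-.\label{eq:Mpm}
\end{align}
From $z(t)=y(-t)$ and $\int y^2=1/2$ we obtain $M_{++}(t)=M_{--}(-t)$, $M_{+-}(t)=M_{+-}(-t)$ and $v_+(t)=v_-(-t)$. The window thus ends with $M={\rm diag}(0,P_0)$, and it suffices to study $t\le0$.

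For $t\le0$, with $\bar\tau=1-\tau$, differentiation of Eq.~\eqref{eq:y} yields
\begin{gather}
f_-=\tfrac{B}{15}p^3(2-9p),\qquad w_-=B\tau^4\bar\tau^3,\notag\\
v_-=\tfrac B5\tau^5\bar\tau^2(1+6\bar\tau).
\end{gather}
The envelope was chosen so that $v_-$ is positive and has no terms below order $\tau^5$. It follows that $M_{--}$ is increasing and, since $1+6\bar\tau\geq7\bar\tau$,
\begin{equation}\label{eq:Mmm}
M_{--}=3B^2\!\int_0^\tau\!\tau^9\bar\tau^5(1+6\bar\tau)\,d\tau\geq2.1B^2\tau^{10}\bar\tau^6 .
\end{equation}
The normalization reads $\frac12=M_{--}(0)+\int_{-15}^0(z^2+f_-^2)$, or
\begin{equation}
\frac1{2B^2}=\frac1{3080}+\frac{135}{3879876}+\frac1{3828825}.
\end{equation}
Hence $1389<B^2<1391$ and $M_{--}(0)>0.45$. On $[-15,0]$ we also have $\int z^2<0.049$ and $\int f_-^2<4\times10^{-4}$.

Let primes denote $d/d\tau$. We have $|(p^3)'|<0.054$ and $|(p^3)''|=6p|1-5p|\le3/8$. The quadratic factor in Eq.~\eqref{eq:y} and its two derivatives are at most $17$, $24$ and $18$. Therefore
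\begin{equation}\label{eq:sup}
|\dot y|<0.22,\qquad |h_+|<0.0512,\qquad z<0.11 .
\end{equation}
In particular, $\int_{-15}^0h_+^2<0.04$ and $|w_+|<0.162$. Since $w_+(0)=0$ and $M_{++}(0)=M_{--}(0)$,
\begin{equation}\label{eq:Mpp}
M_{++}(t)\geq M_{++}(0)-\int_t^0h_+^2-\tfrac12w_+^2>0.39 .
\end{equation}
We now show that $|M_{+-}|\le0.6\sqrt{M_{--}}$.

For $\tau\le1/2$, write $\dot y=Bp^2j/225$ with $j=6+12\tau+3\tau^2-72\tau^3$. In this range $0<j<8.1$ and $|j'|\le39$, which gives
\begin{gather}
y\le0.484Bp^3,\qquad0\le\dot y\le0.036Bp^2,\notag\\
0\le\dot z\le Bp^4,\qquad |h_+|\le26Bp/6750 .
\end{gather}
Also $z\le3Bp/256$, so $|w_+|\le0.0156B\tau$. In the identity $\int y\ddot y=y\dot y-\int\dot y^2$, both terms lie between $0$ and $y(t)\max_{t'\le t}\dot y(t')$. The same holds for $z$. The three terms of $M_{+-}$ thus satisfy
\begin{equation}
|M_{+-}|\le(0.0088+0.0059+0.0078)B^2\tau^5\bar\tau^3,
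\end{equation}
and Eq.~\eqref{eq:Mmm} proves the claim.

For $\tau\geq1/2$, Eq.~\eqref{eq:Mmm} and monotonicity give $M_{--}>0.044$ and $w_-^2<1.91M_{--}$. Then $\int^tf_-^2<0.01M_{--}$, and Eq.~\eqref{eq:Mpm} gives $\int^ty^2<2M_{--}$. By the Cauchy-Schwarz inequality,
\begin{equation}
\frac{|M_{+-}|}{\sqrt{M_{--}}}\le\sqrt{0.08}+\sqrt{0.00049}+0.081\sqrt{1.91}<0.42 .
\end{equation}

Combining this with Eq.~\eqref{eq:Mpp}, we have $M_{+-}^2\le\frac{12}{13}M_{++}M_{--}$. So $M>0$ inside the window, and $|\mathbf g|^2$ is at most a constant times $v_+^2/M_{++}+v_-^2/M_{--}$. This is bounded, because $v_-^2$ and $M_{--}$ both vanish as $\tau^{10}$.

\subsection{Outer windows}

In the first window only the $+$ component is populated, and $M_{++}\geq P_0-|f_+|^2/2$. The bounds above give $P_0>0.459$. On $[-15,15]$ they also give $|y|<0.4$, $|\dot y|<0.22$ and $|\ddot y|/2<0.08$, where we used $y=w_-+f_-$ for $t\le0$. Thus $|f_+|<0.7$ and $M_{++}>0.2$, and App.~\ref{app:pulse} provides a bounded control.

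The last window is the mirror image for the $-$ component, and ends with $M={\rm diag}(0,1)$. This means $\mathbf q_1=-\mathbf q_0$, which is Eq.~\eqref{eq:target} with $\varphi=\pi$. The number of round trips is $n_x=2(1-P_0)<1.09$.

\section{Long photon protocol}\label{app:long}

By Eq.~\eqref{eq:chord}, the smallest eigenvalue of the first matrix in Eq.~\eqref{eq:GN} is
\begin{equation}
1-|S|\geq\tfrac12(1-|S|^2)=2\sin^2(\varphi/2)\,Y(1-Y).
\end{equation}
The norm of $N$ is at most its trace. Condition~\eqref{eq:crit} thus implies $M\geq2(1-\lambda)\sin^2(\varphi/2)Y(1-Y)$. The control is then bounded if $|u_x|^2/[Y(1-Y)]$ is bounded.

We use two properties of $\xi_0$. First, $\xi_0^2=\tilde\kappa Y_0(1-Y_0)$, where $Y_0=\int^t\xi_0^2=1/(1+e^{-\tilde\kappa t})$. Second, its $n$th derivative is $\tilde\kappa^n\xi_0$ times a polynomial in $\tanh(\tilde\kappa t/2)$. In all cases below $u_x$ is a finite combination of derivatives and translates of $\xi_0$. Hence $|u_x|/\xi_0$ is bounded, and so is the control.

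\subsection{Multimode link}

Let $\Phi_x(\omega)={\rm adj}(\omega-\mathsf H_x)\ket{R_1}$. Since $(\omega-\mathsf H_x)\Phi_x=\det(\omega-\mathsf H_x)\ket{R_1}$, Eq.~\eqref{eq:adj} is a driven solution. The cofactor $Z(\omega)=\langle R_2|\Phi_x\rangle$ omits the column of R2, so it does not depend on $x$. This gives Eq.~\eqref{eq:alpha} with $\xi=Z(i\partial_t)\xi_0/\mathcal N$.

That the link connects the resonators means that $Z$ is not the zero polynomial. We may assume $Z(0)\neq0$, if necessary after shifting the carrier with a phase ramp on $\mathbf g$. Then, uniformly in $t$,
\begin{align}
|\xi|^2&=\xi_0^2\,[1+O(\tilde\kappa)],\notag\\
\|\psi_x\|^2&=|\alpha_x|^2K_x\xi_0^2\,[1+O(\tilde\kappa)],
\end{align}
with $K_x=\|\Phi_x(0)\|^2/|Z(0)|^2$. Integrating the first line over each tail gives $\tilde\kappa Y(1-Y)=\xi_0^2[1+O(\tilde\kappa)]$. Thus Eq.~\eqref{eq:crit} holds with
\begin{equation}
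\lambda=\frac{\tilde\kappa\max_xK_x}{\chi\sin(\varphi/2)}[1+O(\tilde\kappa)],
\end{equation}
which is below one for small $\tilde\kappa$.

\subsection{Delay line}

Any $c_2(t)$ with a Lipschitz derivative defines a driven solution through
\begin{align}
\sqrt{\kappa_2}\,b^{\rm in/out}&=-(\partial_t+is\chi\pm\kappa_2/2)\,c_2,\notag\\
\sqrt{\kappa_1}\,c_1&=e^{-i\theta}b^{\rm in}(t+t_p)-e^{i\theta}b^{\rm out}(t-t_p),\label{eq:flat}
\end{align}
with $u$ read from Eq.~\eqref{eq:io}. For $c_2=\alpha_x\xi_0$, the bound $|\dot\xi_0|\le\tilde\kappa\xi_0/2$ gives
\begin{equation}
|b^{\rm in/out}|^2\le\frac{(\kappa_2+\tilde\kappa)^2+4\chi^2}{4\kappa_2}|\alpha_x|^2\xi_0^2 .
\end{equation}
For $n=1,2$ we also have
\begin{equation}
\frac{\xi_0^n(t+t')+\xi_0^n(t-t')}{\xi_0^n(t)}\le2\cosh\frac{n\tilde\kappa t'}2,
\end{equation}
because the left side is convex in $\tanh(\tilde\kappa t/2)$ and equals the right side at $\pm1$. Inserting both bounds in Eq.~\eqref{eq:norm} gives $\|\psi_x\|^2\le|\alpha_x|^2K\xi_0^2$. This proves that Eq.~\eqref{eq:K} suffices.

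For a matched link with $\varphi=\pi$, up to constant phases,
\begin{equation}
\mathbf f=(\xi_a+\dot\xi_a/\kappa,\,-\dot\xi_a/\kappa),\quad
\mathbf h=(\dot\xi_r/\kappa,\,\xi_r-\dot\xi_r/\kappa),
\end{equation}
where $\xi_{a,r}=\xi_0(t\pm t_p)$. Since $\int\dot\xi_0^2=\tilde\kappa^2/12$, we get $n_x=1+1/(6\eta^2)$. Define $P=1-Y_0(t+t_p)$, $R=Y_0(t-t_p)$ and $J=\int_{t-t_p}^{t+t_p}\dot\xi_0^2/\kappa^2$. Equation~\eqref{eq:Mflux} becomes
\begin{multline}\label{eq:Mlong}
M={\rm diag}(P,R)-\frac{{\rm diag}(\xi_a^2,\xi_r^2)}{\kappa}+\frac{\xi_a^2+\xi_r^2}{2\kappa}\sigma^x\\-J(1-\sigma^x)-\mathbf c^\dagger\mathbf c .
\end{multline}
With $E=e^{\tilde\kappa t_p}$, we have $P+R\le1$ and $(1-P)(1-R)=E^2PR$. Therefore
\begin{equation}
\xi_a^2/P=\tilde\kappa(1-P),\qquad \xi_a^2/R\le\tilde\kappa E^2P,
\end{equation}
and likewise with $(\xi_a,P)$ and $(\xi_r,R)$ exchanged. These imply $\xi_{a,r}^2/\sqrt{PR}\le\tilde\kappa E/2$. In addition, $J\le(1-P-R)/(4\eta^2)\le\nu^2PR$.

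Multiply Eq.~\eqref{eq:Mlong} on both sides by ${\rm diag}(P,R)^{-1/2}$. The second, third and fourth terms then have norms at most $1/\eta$, $\nu$ and $\nu^2$. For the last term, note that $\Lambda<1$ forces $\eta>3.5$, so that
\begin{equation}
\frac{|f_+|^2}{P}=\tilde\kappa(1-P)\left(1+\frac{2P-1}{2\eta}\right)^2\le\tilde\kappa .
\end{equation}
Similarly $|h_-|^2/R\le\tilde\kappa$, while $|h_+|^2/P+|f_-|^2/R\le\tilde\kappa\nu^2$. By the triangle inequality, the last term has norm at most $(\sqrt2+\nu)^2/\eta$. Hence $M\geq(1-\Lambda)\,{\rm diag}(P,R)$. Since $P,R\geq Y_0(1-Y_0)/E$, the control is again bounded.

\subsection{Truncation}

Let $\varepsilon$ be the larger of $1-|\mathbf q_0+\mathbf q_1|^2/4$ at time $-T$ and $1-|\mathbf q_0+e^{-i\varphi}\mathbf q_1|^2/4$ at time $T$. Choose $V$ so that $\mathbf q_0+\mathbf q_1$ at $-T$ points along the true initial state $\Psi_{\rm in}$. Then
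\begin{equation}
\sum_x\|\Psi_x(-T)-\Psi_{\rm in}\|^2=4-2|\mathbf q_0+\mathbf q_1|\le4\varepsilon .
\end{equation}
The same bound holds at $T$ for the distance to the target~\eqref{eq:target}, with $\mathbf n$ along $\mathbf q_0+e^{-i\varphi}\mathbf q_1$. The evolution is unitary, so every input ends within $4\sqrt\varepsilon$ of its ideal output. Thus $1-F\le16\varepsilon$.

Under condition~\eqref{eq:crit}, we have $\|\Psi_0+\Psi_1\|^2/4\geq1-Y$, and the photons contribute at most $Y$ to this quantity. With the mirror estimate at $T$, we get $\varepsilon\le2\max\{Y(-T),1-Y(T)\}$. Under condition~\eqref{eq:Lambda}, Eq.~\eqref{eq:Mlong} gives
\begin{equation}
\frac{1-M_{++}}{1-P}\le1+\frac1\eta+\frac1{4\eta^2}+\frac{(1+1/\eta)^2}{\eta}<2,
\end{equation}
and likewise $1-M_{--}\le2(1-R)$. In both cases the delay line has $\varepsilon\le2e^{-\tilde\kappa(T-t_p)}$, which proves Eq.~\eqref{eq:trunc}.

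\section{Removal of the truncation error}\label{app:finite}

Take a protocol from App.~\ref{app:long} as reference, with control $\mathbf g^{\rm ref}$. Under this control, let $\Psi^i_x$ be the solution that starts exactly in $\Psi_{\rm in}$ at $-T$. Let $\Psi^f_x$ be the solution that ends exactly in the target at $T$. Both stay within $\delta=O(e^{-\tilde\kappa T/2})$ of the reference. Fix a window $[-t_0,t_0]$ independent of $T$. On it, $M^{\rm ref}$ is bounded below by a positive constant.

We construct two objects on this window:

(a) Driven solutions $\psi_x$ with bounded sources that join $\psi_x^i(-t_0)$ to $\psi_x^f(t_0)$, and stay within $O(T\delta)$ of the reference.

(b) A fixed driven solution $\psi'$ of the branch $x=1$ that vanishes at $\pm t_0$ and has $\int c_{2,0}^{{\rm ref}*}c_2'\neq0$.

Given these, replace $\psi_1$ by $\psi_1+\beta\psi'$ and integrate Eq.~\eqref{eq:S} starting from $S^i(-t_0)$. The result $S(t_0)$ is affine in $\beta\in\mathbb C$. For large $T$ its slope is bounded away from zero, and at $\beta=0$ it differs from $S^f(t_0)$ by $O(T\delta)$. Some $\beta=O(T\delta)$ therefore gives $S(t_0)=S^f(t_0)$.

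The matrix~\eqref{eq:GN} now equals $M^i$ at $-t_0$ and $M^f$ at $t_0$. It differs from $M^{\rm ref}$ by $O(T\delta)$, so it is positive definite for large $T$. We apply $\mathbf g^{\rm ref}$ before the window and Eq.~\eqref{eq:g} inside it. This leads to $Q(t_0)=VQ^f(t_0)$ for some unitary $V$. Applying $V\mathbf g^{\rm ref}$ afterwards reaches the target~\eqref{eq:target} exactly, with $V\mathbf n$ in place of $\mathbf n$.

\emph{Multimode link.} All photonic states above lie in the span of the vectors $\mathsf H_x^n\ket{R_1}$. On this span Eq.~\eqref{eq:psi} satisfies Kalman's rank condition. Any two states can then be joined in a fixed time by a bounded source that is linear in them~\cite{Sontag1998}. Applying this to the deviations from the reference gives (a). For (b), take $\psi'=\Phi_1(i\partial_t)\rho$, with $\rho$ smooth and supported inside the window. After integrating by parts, the integral in (b) is proportional to the overlap of $\rho$ with $Z(i\partial_t)^\dagger Z(i\partial_t)\xi_0$. This function is analytic and not identically zero, so a suitable $\rho$ exists.

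\emph{Delay line.} Let $\zeta$ be a smooth step that falls from $1$ to $0$ over $|t|\le1/\kappa_2$, and take $t_0\geq t_p+1/\kappa_2$. In Eq.~\eqref{eq:flat}, use $c_2=\zeta c_2^i+(1-\zeta)c_2^f$ for (a) and $c_2'=\zeta(1-\zeta)\xi_0$ for (b). The fields of $\Psi^{i,f}$ are finite sums of shifted resonator amplitudes. They are thus Lipschitz, and the sources are bounded.

It remains to bound the distance in (a). Let $\Delta$ denote the difference between the solutions $i$ and $f$, which has norm $O(\delta)$. The solution (a) is $\psi^f$ plus the solution generated by $\zeta\Delta c_2$. The latter has fields $\zeta\Delta b^{\rm in/out}-\dot\zeta\Delta c_2/\sqrt{\kappa_2}$, of norm $O(\delta)$ in the link. Its amplitude in R1 is
\begin{equation}
\zeta(t+t_p)\Delta c_1+\frac{\zeta(t+t_p)-\zeta(t-t_p)}{\sqrt{\kappa_1}}\Delta h+O(\delta).
\end{equation}
By Eq.~\eqref{eq:io}, the deviation of $h^i$ or $h^f$ from the reference changes in modulus by $O(\delta)$ per round trip. It starts from $O(\delta)$ at the corresponding end of the protocol. Thus $\Delta h=O(\delta T/t_p)$. Its prefactor is $O(t_p)$, which proves (a).

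Finally, for a matched link with $\kappa t_p\le30$ and $\varphi=\pi$, choose $\eta=30$ and $t_0=31/\kappa$. Then $\Lambda<1/2$, and in units of $\kappa$ all the estimates that determine $T$ are uniform in $t_p$ and $\theta$. A single value of $\kappa T$ therefore serves all these links, which completes the proof of Eq.~\eqref{eq:sharp}. The correcting control is bounded for each link, although we do not claim a bound that is uniform as $t_p\to0$.

\begin{thebibliography}{99}
\bibitem{Magnard2020} P. Magnard \emph{et al.}, Phys. Rev. Lett. \textbf{125}, 260502 (2020).
\bibitem{Penas2022} G. F. Pe\~nas, R. Puebla, T. Ramos, P. Rabl, and J. J. Garc\'ia-Ripoll, Universal deterministic quantum operations in microwave quantum links, Phys. Rev. Applied \textbf{17}, 054038 (2022), arXiv:2110.02092.
\bibitem{Cirac1997} J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, Phys. Rev. Lett. \textbf{78}, 3221 (1997).
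\bibitem{Duan2004} L.-M. Duan and H. J. Kimble, Phys. Rev. Lett. \textbf{92}, 127902 (2004).
\bibitem{Penas2023} G. F. Pe\~nas, R. Puebla, and J. J. Garc\'ia-Ripoll, Improving quantum state transfer: Correcting non-Markovian and distortion effects, arXiv:2212.04899.
\bibitem{Jiang2026} H. Jiang, C. Barahona-Pascual, and J. J. Garc\'ia-Ripoll, Photon-echo synchronization and quantum state transfer in short quantum links, arXiv:2603.19064.
\bibitem{Deng2026} X. Deng, W. Xin, \emph{et al.}, Unified framework for quantum state transfer through multimode channels, arXiv:2612.33283.
\bibitem{Zhang2025} J. Zhang, J. Chu, J. Niu, Y. Zhong, and D. Yu, High-contrast interaction between remote superconducting qubits mediated by multimode cable coupling, arXiv:2505.08606.
\bibitem{Xu2026} S.-Y. Xu, Y.-R. Jin, W.-G. Zhang, and H.-F. Yu, Remote adiabatic controlled-Z gate between distant superconducting qubits, arXiv:2609.18081.
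\bibitem{McIntyre2025} Z. M. McIntyre and W. A. Coish, Protocols for inter-module two-qubit gates mediated by time-bin encoded photons, arXiv:2503.03938.
\bibitem{Kulikov2026} A. Kulikov, J. D. Sch\"ar, A. Hern\'andez-Ant\'on, and A. Grigorev, Arbitrary-phase CZ gate and remote readout across spatially separated superconducting nodes, arXiv:2610.05005.
\bibitem{Fliess1995} M. Fliess, J. L\'evine, P. Martin, and P. Rouchon, Int. J. Control \textbf{61}, 1327 (1995).
\bibitem{Lee2011} T. Lee, R. Mittal, B. W. Reichardt, R. \v{S}palek, and M. Szegedy, Quantum query complexity of state conversion, arXiv:1011.3020.
\bibitem{Yolcu2022} D. Yolcu, The adversary bound revisited: From optimal query algorithms to optimal control, arXiv:2211.16293.
\bibitem{Belovs2023} A. Belovs and D. Yolcu, One-way ticket to Las Vegas and the quantum adversary, arXiv:2301.02003.
\bibitem{Sontag1998} E. D. Sontag, \emph{Mathematical Control Theory}, 2nd ed. (Springer, New York, 1998), Chap.~3.
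\end{thebibliography}

\end{document}
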